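\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\RS}{\pi\times\widetilde{\pi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\allowdisplaybreaks

\title{An explicit Hoheisel exponent for Rankin--Selberg $L$-functions}
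\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_n$ over a number field $F$. We show unconditionally that the sum of $|\lambda_\pi(\kp)|^2\log\N\kp$ over $x<\N\kp\le x+x^{1-\delta}$ has the expected order of magnitude whenever $0<\delta<1/(4n^2[F:\Q])$. The result is effective and uniform in $\pi$. It follows from a new inequality $\sum_{|\gamma|\le T}X^{\beta-1}\le1$ for the zeroes of $L(s,\RS)$, which is a log-free density estimate with leading constant exactly $1$.
\end{abstract}

\maketitle

\section{Introduction}

Hoheisel \cite{Hoheisel} found a constant $\delta>0$ such that
\begin{equation}\label{eq:Hoh}
\sum_{x<p\le x+h}\log p\sim h,\qquad x^{1-\delta}\le h\le x.
\end{equation}
He combined a zero density estimate for $\zeta(s)$ with Littlewood's zero-free region. No region of that strength is known for general automorphic $L$-functions. Moreno \cite{Moreno} observed that a region of de la Vall\'ee Poussin's shape still gives a lower bound of the right order, provided that the density estimate is log-free. He called such a bound the Hoheisel phenomenon.

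Let $F$ be a number field, and let $\mathfrak F_n$ be the set of unitary cuspidal automorphic representations of $\mathrm{GL}_n(\mathbb A_F)$. For $\pi\in\mathfrak F_n$, with contragredient $\widetilde\pi$ and analytic conductor $C(\pi)$, write
\[
-\frac{L'}{L}(s,\RS)=\sum_{\kn}\frac{\Lambda_{\RS}(\kn)}{\N\kn^s},\qquad \re s>1.
\]
At an unramified prime ideal we have $\Lambda_{\RS}(\kp)=|\lambda_\pi(\kp)|^2\log\N\kp$. In this setting the Hoheisel phenomenon is the estimate
\begin{equation}\label{eq:phen}
\sum_{x<\N\kn\le x+h}\Lambda_{\RS}(\kn)\asymp h,\qquad x^{1-\delta}\le h\le x.
\end{equation}
Akbary and Trudgian \cite{AT} and Lemke Oliver and Thorner \cite{LOT} proved it under hypotheses related to the Ramanujan conjecture or to functoriality. Motohashi \cite{Motohashi} proved it for Hecke--Maa\ss{} forms of level one. Humphries and Thorner \cite[Theorem 2.1]{HT}, building on Soundararajan and Thorner \cite{ST}, obtained the first unconditional result for every $n$ and $F$. They evaluated the sum in \eqref{eq:phen} with relative error $O(e^{-cA})$ when
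\begin{equation}\label{eq:HT}
\delta=\frac1{16An^2[F:\Q]\log(en[F:\Q])},\qquad x\ge C(\pi)^{c'A^2n^3[F:\Q]\log(en[F:\Q])},
\end{equation}
and $\log\log C(\pi)\gg n^4[F:\Q]^2$. Here $A$ must exceed an absolute constant, which in their proof is at least $10^7$.

Since then, Jiang \cite{Jiang} has shown that the higher prime powers may be discarded for every $n$. Pascadi and Thorner \cite{PT} have proved a log-free density estimate for families of Rankin--Selberg $L$-functions whose dependence on the height is $T^{543n^3[F:\Q](1-\sigma)}$.

In Moreno's approach, a good exponent in the density estimate does not by itself give a good value of $\delta$. One must also make $\delta$ so small that the bounded saving from the zero-free region overcomes the implied constant in the density estimate. We prove a density estimate in which there is no constant to overcome. It yields \eqref{eq:phen} for all $\delta<1/(4n^2[F:\Q])$.

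\section{Main results}

Throughout, we put
\[
m=n^2[F:\Q],\qquad C=C(\RS),
\]
where the analytic conductor is normalized as in \cite[Section 3]{HT}. We assume that $m\ge2$, which excludes only $\zeta(s)$. The constants $c_1,c_2,\ldots$ are positive, absolute, and effectively computable. So are all implied constants, unless a dependence is indicated.

By \cite[Theorem 5.1]{HT}, there is a constant $c_1\le\frac1{10}$ such that $L(s,\RS)$ has at most one zero in the region
\begin{equation}\label{eq:ZFR}
\re s\ge1-\frac{c_1}{\log(C(|\im s|+e)^m)}.
\end{equation}
If this exceptional zero $\beta_1$ exists, then it is real and simple. The expected main term, which is the same as in \cite{HT}, is
\[
\cM=\begin{cases}\displaystyle\int_x^{x+h}(1-t^{\beta_1-1})\,dt&\text{if $\beta_1$ exists,}\\ h&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\pi\in\mathfrak F_n$, $A>4$, and $\varepsilon=\min\{1,A-4\}$. If
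\[
\delta=\frac1{An^2[F:\Q]},\qquad x\ge(e^{Am}m^mC)^{c_3A/\varepsilon^2},\qquad x^{1-\delta}\le h\le x,
\]
then
\[
\Big|\sum_{x<\N\kn\le x+h}\Lambda_{\RS}(\kn)-\cM\Big|\le e^{-c_2(A-4)}\cM.
\]
\end{theorem}

\begin{remark}
There is no implied constant, so the lower bound is nontrivial for every $A>4$. No lower bound on $C(\pi)$ is assumed. Since $m\ll\log C\ll n\log C(\pi)$, for $A\ge5$ it suffices that $x\ge C(\pi)^{cA(A+\log m)n}$ with $c$ absolute. Thus both ranges in \eqref{eq:HT} are extended.
\end{remark}

Jiang's work lets us restrict the sum to prime ideals.

\begin{theorem}\label{thm:primes}
Assume the hypotheses of Theorem \ref{thm:main}, and let $x\ge C(\pi)^{c_4n^3}$. Then
\[
\Big|\sum_{x<\N\kp\le x+h}|\lambda_\pi(\kp)|^2\log\N\kp-\cM\Big|\le\Big(e^{-c_2(A-4)}+O_{n,[F:\Q]}\big(x^{-\frac1{16n^2}}\big)\Big)\cM.
\]
In particular, if $\pi$ and $0<\delta<1/(4n^2[F:\Q])$ are fixed and $x$ is large, then the sum over $\kp$ is $\asymp_{\pi,\delta}h$ for $x^{1-\delta}\le h\le x$.
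\end{theorem}

For example, for any holomorphic or Maa\ss{} newform over $\Q$, one may take $h=x^{\vartheta}$ with any $\frac{15}{16}<\vartheta\le1$.

Both theorems rest on the following inequality. In this paper, $\rho=\beta+i\gamma$ runs with multiplicity over all zeroes of $L(s,\RS)$ with $\beta>0$. This includes $\beta_1$ and any trivial zeroes in that half-plane.

\begin{theorem}\label{thm:zeroes}
If $\pi\in\mathfrak F_n$, $T\ge3$, and $X\ge(C(m\log T)^m)^{c_5}\,T^{4m}$, then
\[
\sum_{|\gamma|\le T}X^{\beta-1}\le1.
\]
\end{theorem}

In particular, at most $X^{1-\sigma}$ zeroes satisfy $\beta\ge\sigma$ and $|\gamma|\le T$. The exponent $4m$ may be compared with $10^7m$ in \cite[Proposition 5.2]{HT}. If $\beta_1$ exists, then the other zeroes contribute at most $1-X^{\beta_1-1}$, a saving of the kind first obtained by Bombieri \cite[\S6]{Bombieri}.

\begin{remark}
We do not prove the asymptotic formula \eqref{eq:Hoh} for $\Lambda_{\RS}$ with a fixed $\delta>0$. For fixed $\pi$, the argument of Section \ref{sec:main} gives it for every $\delta<1/(4m)$ if $(1-\beta)\log|\gamma|\to\infty$ as $|\gamma|\to\infty$, but this condition remains open. We also do not exclude $\beta_1$, and we do not claim that the constant $4$ is optimal.
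\end{remark}

The proof of Theorem \ref{thm:zeroes} has three steps. First, we project the M\"obius function attached to $L(s,\RS)$ onto the space of Selberg sieve weights and apply Bessel's inequality. This is the source of the constant $1$. Second, we evaluate the norm of the projection, up to a negligible error, in terms of the Fourier transform of the unimodular function $L(1-it,\RS)/L(1+it,\RS)$. Third, we bound the resulting expression from below by the sum over zeroes, with no loss from clusters of zeroes.

The first step is a form of Selberg's large sieve with pseudocharacters, long used for log-free estimates \cite{Jutila,Motohashi}. The third adapts to a strip Schur's inequality between eigenvalues and the Hilbert--Schmidt norm, as it applies to Hankel operators and Lax--Phillips semigroups \cite{LP,Peller}. The identity in the second step, which joins the two, appears to be new. We use the zero-free region and zero repulsion theorem of \cite{HT}, but their constants do not affect the exponent $4m$.

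\section{Properties of $L$-functions}

\subsection{Rankin--Selberg $L$-functions}

Write $L(s)=L(s,\RS)$. We recall the following facts from \cite[Section 3]{HT}. The function $(s-1)L(s)$ is entire of order $1$ and real on $\R$, and $L(s)$ has residue $\kappa>0$ at $s=1$. We have $\Lambda_{\RS}(\kn)\ge0$ by \cite[Lemma a]{HR}. The Euler factor at $\kp$ has $n^2$ parameters, each of modulus at most $\N\kp^{1-1/m}$.

Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. There are an integer $q\ge1$ and a conjugation-invariant multiset $\{\mu_1,\ldots,\mu_m\}$, with $\re\mu_j\ge-1+1/m$, such that
\[
q^{s/2}L(s)\prod_{j=1}^m\Gamma_\R(s+\mu_j)
\]
has poles only at $0$ and $1$ and is invariant up to sign under $s\mapsto1-s$. Moreover, $q\prod_j(e+|\mu_j|)\le C^{O(1)}$ and $m\ll\log C\ll n\log C(\pi)$.

By \cite[Proposition 5.7]{IK}, there are $O(\log(C(|t|+e)^m))$ zeroes with $|\gamma-t|\le1$, and
\begin{equation}\label{eq:partial}
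\frac{L'}{L}(s)+\frac1{s-1}=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O\big(\log(C(|t|+e)^m)\big)
\end{equation}
for $\frac12\le\re s\le2$ and $t=\im s$. It is convenient to work with
\[
Z(z)=L(1+z)=\kappa\big(z^{-1}+e_0+\cdots\big).
\]
Taking real parts in \eqref{eq:partial} gives
\begin{equation}\label{eq:Mertens}
0\le-\frac{Z'}{Z}(\sigma)\le\frac1\sigma+O(\log C),\qquad0<\sigma\le1.
\end{equation}
By \eqref{eq:ZFR} and \eqref{eq:partial}, we have $(Z'/Z)(\sigma+it)\ll_\pi\log^2|t|$ when $|t|$ is large and $\sigma\ge-1/\log^2|t|$. Hence, in the same region,
\begin{equation}\label{eq:qual}
Z(\sigma+it)^{\pm1}\ll_\pi\log^2|t|.
\end{equation}
We use \eqref{eq:qual} only to justify convergence and contour shifts.

\subsection{The exceptional zero}

Put $\lambda_1=1-\beta_1$ and $Z_1(z)=zZ(z)/(z+\lambda_1)$. If $\beta_1$ does not exist, put $Z_1(z)=zZ(z)$ and $\lambda_1=\infty$, so that $1/\lambda_1=0$ and $e^{-\lambda_1v}=0$ for $v>0$. In both cases, let
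\[
\omega=\min\{1,\lambda_1\log C\}.
\]
When $\beta_1$ exists, \cite[Corollary 5.4 and Proposition 5.3]{HT} state that $\lambda_1\ge C^{-O(1)}$ and that every other zero satisfies
\[
1-\beta\ge\frac{c_6}{\ell}\log\frac{c_7}{\lambda_1\ell},\qquad\ell=\log(C(|\gamma|+e)^m).
\]
Combining this with \eqref{eq:ZFR}, we may fix $c_8$ so that
\[
\delta_0=c_8\frac{\log(e/\omega)}{\log C}
\]
is at most $\frac1{10}$, and every $\rho\ne\beta_1$ with $|\gamma|\le3$ has $1-\beta\ge2\delta_0$.

\begin{lemma}\label{lem:Z1}
If $|\re z|\le\delta_0$ and $|\im z|\le2$, then $(Z_1'/Z_1)(z)\ll\log C$. In particular, $e_0=1/\lambda_1+O(\log C)$.
\end{lemma}

\begin{proof}
At $z_0=\delta_0+i\im z$ the bound follows from \eqref{eq:Mertens}. By \eqref{eq:partial}, the sum of $(1+z_0-\rho)^{-1}$ over the zeroes $\rho\ne\beta_1$ with $|\gamma-\im z|\le1$ is therefore $O(\log C)$. For these zeroes,
\[
\Big|\frac1{1+z-\rho}-\frac1{1+z_0-\rho}\Big|\le\frac{6\delta_0}{|1+z_0-\rho|^2}\le2\re\frac1{1+z_0-\rho}.
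\]
Now apply \eqref{eq:partial} at $1+z$. The last assertion is the case $z=0$.
\end{proof}

\section{A large sieve bound}

\subsection{Parameters}

Fix $T\ge3$. Let $B$ be a sufficiently large absolute constant. In Sections 4 and 5, implied constants do not depend on $B$. Put
\begin{gather*}
k=\lceil B\log(C(m\log T)^m)\rceil,\qquad Y=k^2T\log T,\qquad v_1=(\tfrac m2+1)\log Y,\\
R=m\log Y+7Bk,\qquad y=2R+\tfrac m2\log Y+Bk,\qquad u=y-R,\qquad\eta=1/y.
\end{gather*}
Then $k\ge\max\{B,10m\}$, $\omega\ge2^{-k}$, and $v_1\le R$. We write $f\lesssim g$ to mean $|f|\le e^{O(k)}g$. For example, $y\lesssim1$ and $e_0\lesssim1$. Since $k^m\le m!\,e^k$, we also have $Y^m\lesssim T^m$. Any quantity that is $\lesssim e^{-Bk/2}$ is at most $\cE:=e^{-Bk/3}$ in modulus, and
\begin{equation}\label{eq:small}
\cE\le8^{-k}\le\omega k/y.
\end{equation}

Define
\[
\phi(z)=\frac{\sinh kz}{kz}\Big(\frac{\sinh z}{z}\Big)^k=\int_\R W(v)e^{-zv}\,dv.
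\]
As a convolution of uniform densities, $W$ is an even, unimodal probability density on $[-2k,2k]$, bounded by $1/(2k)$. It follows that $W\ge1/(8k)$ on $[-1,1]$. We have
\begin{equation}\label{eq:phi}
|\phi(z)|\le e^{2k|\re z|}\min\{1,|kz|^{-1},|z|^{-k}\}.
\end{equation}
Let $\psi(z)=\phi(z/Y)$. This is the transform of $K(v)=YW(Yv)$, which is supported in $[-1,1]$. Note that $\psi\ge1$ on $\R$ and that
\begin{equation}\label{eq:psi}
\psi(z)=1+O\big((k\log T)^{-2}\big),\qquad|z|\le T+1.
\end{equation}

\subsection{Words}

To avoid the Ramanujan conjecture, we treat prime powers as independent primes. A \emph{word} is a finite, possibly empty, sequence $\bw=(\kn_1,\ldots,\kn_j)$ of prime power ideals. Put $\#\bw=j$, $\mu(\bw)=(-1)^j$, and $|\bw|=\sum_i\log\N\kn_i$. All our functions of words are independent of the order of the letters. Define a nonnegative measure on words by
\[
\int f(\bw)\,d\bw=\sum_{j\ge0}\frac1{j!}\sum_{\kn_1,\ldots,\kn_j}f(\kn_1,\ldots,\kn_j)\prod_{i=1}^j\frac{\Lambda_{\RS}(\kn_i)}{\N\kn_i\log\N\kn_i}.
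\]
The exponential series and the binomial theorem give
\begin{equation}\label{eq:words}
\int a^{\#\bw}e^{-z|\bw|}\,d\bw=Z(z)^a,\qquad\int\sum_{\bw=\ba\sqcup\bb}f(\ba,\bb)\,d\bw=\iint f(\ba,\bb)\,d\ba\,d\bb.
\end{equation}
Here $\re z>0$, $a\in\mathbb Z$, and the sum is over the $2^{\#\bw}$ ways to split the positions of $\bw$ into two subwords. We write $\ba\subset\bw$ for a subword and $\ba\bb$ for a concatenation.

We will also use the smoothed counting function
\[
H(v)=\frac1{2\pi i}\int_{(\eta)}\phi(w)^2Z(w)e^{vw}\frac{dw}{w}=\int\Big(\int_{-\infty}^{v-|\bw|}W*W\Big)d\bw\ge0.
\]

\begin{lemma}\label{lem:basic}
The following estimates hold.
\begin{enumerate}
\item If $\re z\ge\eta$, then $Z(z)^{\pm1}\lesssim1$ and $(Z'/Z)(z)\lesssim1$. If $1\le a\ll1$, then $\int_{|\bw|\le y}a^{\#\bw}\,d\bw\lesssim1$.
\item If $0\le\sigma\le1$, $\re z\ge-\sigma$, $|z|\ge\eta$, and $P\in\{1,Y\}$, then $Z(z)\lesssim P^{m\sigma/2}(1+|z|/P)^m$.
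\item For $v\in\R$,
\[
\int K(v-|\bw|)\,d\bw-\kappa\lesssim e^{v_1-v},\qquad H(v)-\kappa(v+e_0)\lesssim e^{-v}.
\]
\item We have $\kappa^{\pm1}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euler product gives $Z(1)\le\zeta(1+1/m)^m\lesssim1$. Integrating \eqref{eq:Mertens}, we obtain $\sigma Z(\sigma)\lesssim1$ for $0<\sigma\le1$. Thus $\kappa\lesssim1$, and (1) follows from positivity, \eqref{eq:Mertens}, and \eqref{eq:words}.

On the line $\re s=-\eta$, Stirling's formula and the bound $\re\mu_j\ge-1+1/m$ give
\[
\Gamma_\R(1-s+\overline{\mu_j})/\Gamma_\R(s+\mu_j)\ll m(1+|s+\mu_j|)^{1/2+\eta}.
\]
So $L(s)\lesssim|s+2|^{m(1/2+\eta)}$ on this line. Apply the Phragm\'en--Lindel\"of principle to $(s-1)L(s)/(s+2)$ in $-\eta\le\re s\le1+\eta$. It gives $Z(z)\lesssim(3+|z|)^{m(\sigma+\eta)/2}$, and (2) follows since $Y^{m\eta}\le e$.

For (3), shift the Laplace inversion integrals to real part $-1$ and use (2), with $P=Y$ and $P=1$ respectively. Finally, the empty word shows that $H(v)\ge1$ for $v\ge4k$. By (3), there is some $v\ll k$ with $\kappa(v+e_0)\ge\frac12$. Hence $\kappa^{-1}\lesssim1$.
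\end{proof}

\begin{lemma}\label{lem:mean}
If $f$ is an integrable function on words, then
\[
\int_\R\Big|\int f(\bw)e^{-it|\bw|}\,d\bw\Big|^2\frac{dt}{1+t^2/Y^2}\lesssim\int|f(\bw)|^2(1+e^{v_1-|\bw|})\,d\bw.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(3) and the lower bound for $W$, the words with $|\bw|\in[v,v+1/Y]$ have measure $\lesssim(1+e^{v_1-v})/Y$. Summing over such intervals gives
\[
Y\int e^{-Y|v-|\bw||}\,d\bw\lesssim1+e^{v_1-v}.
\]
The Fourier transform of $(1+t^2/Y^2)^{-1}$ is $\pi Ye^{-Y|v|}$. Now expand the square and use $2|f(\bw)f(\bw')|\le|f(\bw)|^2+|f(\bw')|^2$.
\end{proof}

Split $Z(z)^{-1}=\int\mu(\bw)e^{-z|\bw|}\,d\bw$ as $D_0(z)+D_1(z)$, where $D_0$ is the part with $|\bw|\le v_1$. Then $D_0$ is entire, and Lemmas \ref{lem:basic} and \ref{lem:mean} give
\begin{equation}\label{eq:D}
D_0(z)\lesssim e^{v_1\max\{0,-\re z\}},\qquad\int_\R\frac{|D_1(\sigma+it)|^2}{1+t^2/Y^2}\,dt\lesssim1\quad(\sigma\ge\eta).
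\end{equation}
Also $D_1(z)\lesssim1$ for $\re z\ge\eta$.

\subsection{Bessel's inequality}

Define
\[
M(v)=\int\mu(\bw)K(v-|\bw|)\,d\bw,\qquad S_v(\br)=\sum_{\bd\subset\br}M(v-|\bd|).
\]

\begin{proposition}\label{prop:Bessel}
If $|v-y|\le2k$, then
\[
\int_{|\br|\le R+2k}S_v(\br)^2\,d\br\le\kappa^2(1+\cE).
\]
\end{proposition}

\begin{proof}
Let $N$ be the left side. Put $\xi(\br)=S_v(\br)$ if $|\br|\le R+2k$, and $\xi(\br)=0$ otherwise. Define
\[
\varrho(\ba)=\int\xi(\ba\bb)\,d\bb,\qquad\Phi(\bw)=\sum_{\ba\subset\bw}\mu(\ba)\varrho(\ba).
\]
By Lemma \ref{lem:basic}(3), we have $M\lesssim1$ on $[v_1,\infty)$. Since $u-4k\ge v_1$, it follows that $\xi(\br)\lesssim2^{\#\br}$ and $\varrho(\ba)\lesssim2^{\#\ba}$. Also $\varrho(\ba)=0$ if $|\ba|>R+2k$. Two applications of \eqref{eq:words} give
\begin{equation}\label{eq:inner}
\int\mu(\bw)\Phi(\bw)K(v-|\bw|)\,d\bw=\int\varrho(\ba)M(v-|\ba|)\,d\ba=\int\xi(\br)S_v(\br)\,d\br=N.
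\end{equation}

Next expand $\Phi^2$, and let $\bd$ be the common part of the two subwords. By \eqref{eq:words},
\[
\int\Phi(\bw)^2K(v-|\bw|)\,d\bw=\frac1{2\pi i}\int_{(\eta)}\psi(z)e^{vz}Z(z)\int e^{-z|\bd|}P_\bd(z)^2\,d\bd\,dz,
\]
where $P_\bd(z)=\int\mu(\ba)\varrho(\ba\bd)e^{-z|\ba|}\,d\ba$. Since $\sum_{\ba\subset\br}\mu(\ba)=0$ for nonempty $\br$, we have $P_\bd(0)=\xi(\bd)$. So the residue at $z=0$ is $\kappa N$. By Lemma \ref{lem:basic}(2) and Lemma \ref{lem:mean}, the integral along $\re z=-1$ is
\[
\lesssim Y^{m/2}e^{-y}\iint e^{|\bd|}\varrho(\ba\bd)^2\big(e^{2|\ba|}+e^{v_1+|\ba|}\big)\,d\ba\,d\bd\lesssim Y^{m/2}e^{2R-y}=e^{-Bk}.
\]

Apply the Cauchy--Schwarz inequality to \eqref{eq:inner}, using $\mu^2=1$ and Lemma \ref{lem:basic}(3). We obtain $N^2\le(\kappa+\epsilon_1)(\kappa N+\epsilon_1)$ with $0\le\epsilon_1\lesssim e^{-Bk}$. The result follows since $\kappa^{\pm1}\lesssim1$.
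\end{proof}

\section{Zeroes of $L(s,\RS)$}

Define
\[
\Theta(z)=\psi(z)\frac{Z(-z)}{Z(z)},\qquad\theta(v)=\frac1{2\pi i}\int_{(\sigma)}\Theta(z)e^{vz}\,dz\quad(0\le\sigma\le1).
\]
The function $\Theta$ is holomorphic for $\re z\ge0$, and $\Theta(0)=-1$. By \eqref{eq:qual} and Cauchy's estimates, $\theta$ is independent of $\sigma$ and decays faster than any power of $|v|$. It is real-valued. Since $\Theta(z)\Theta(-z)=\psi(z)^2$, Plancherel's theorem gives
\begin{equation}\label{eq:moments}
\int_\R\theta(v)^2\,dv=\frac1{2\pi i}\int_{(\eta)}\psi(z)^2\,dz\ll Y,\qquad\int_\R v\,\theta(v)^2\,dv=1+\frac1{\pi i}\int_{(\eta)}\psi(z)^2\frac{Z'}{Z}(z)\,dz.
\end{equation}
Indeed, the second integral equals $\frac1{2\pi}\int_\R\psi(it)^2\big(\frac{Z'}Z(it)+\frac{Z'}Z(-it)\big)dt$. Moving to the line $\re z=\eta$ produces the term $1$, from half of the residue at $z=0$.

\subsection{Evaluation of the sieve sum}

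Put
\[
J=-\frac1{2\pi i}\int_{(\eta)}\frac{Z(-z)}{Z(z)}\psi(z)^2\phi(z)\phi(2z)e^{(2u+R)z}\frac{dz}{z}.
\]

\begin{proposition}\label{prop:identity}
We have
\[
\frac1\kappa\int_\R H(v-u)\theta(v)^2\,dv+J\le2+O(\cE).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Bessel},
\begin{equation}\label{eq:I}
I:=\int_\R W(v-y)\int\Big(\int_{-\infty}^{R-|\br|}W\Big)S_v(\br)^2\,d\br\,dv\le\kappa^2(1+\cE).
\end{equation}
We evaluate $I$ using
\[
S_v(\br)=\frac1{2\pi i}\int_{(\eta)}\frac{\psi(z)e^{vz}}{Z(z)}\prod_{\kn\in\br}(1+\N\kn^{-z})\,dz.
\]
Write $s=z_1+z_2$ and $\Omega(w)=\phi(w)e^{Rw}Z(w)/w$. By \eqref{eq:words},
\[
I=\frac1{(2\pi i)^3}\iiint\frac{\psi(z_1)\psi(z_2)}{Z(z_1)Z(z_2)}\phi(s)e^{sy}\,\Omega(w)Z(w+z_1)Z(w+z_2)Z(w+s)\,dw\,dz_1\,dz_2,
\]
where $\re w=\re z_1=\eta$ and $\re z_2=2\eta$. Move $w$ to the line $\re w=-\frac12$. We cross a double pole at $0$ and simple poles at $-z_1$, $-z_2$, and $-s$. In the estimates below, polynomial factors in $|w|$, $|s|$, and $|z_i|/Y$ are absorbed by \eqref{eq:phi}, since $k\ge10m$.

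\smallskip\noindent\emph{The new line.} Write
\[
\frac1{Z(z_1)Z(z_2)}=D_1(z_1)D_1(z_2)+\frac{D_0(z_1)}{Z(z_2)}+D_1(z_1)D_0(z_2).
\]
Use Lemma \ref{lem:basic}(2) with $P=Y$ for $Z(w+z_i)$, and with $P=1$ for $Z(w)$ and $Z(w+s)$. By \eqref{eq:D} and Cauchy--Schwarz, the first term contributes
\[
\lesssim Y^{m/2}e^{-R/2}\iint\frac{|D_1(z_1)D_1(z_2)|\,|dz_1|\,|dz_2|}{(1+|z_1|/Y)(1+|z_2|/Y)(1+|s|)^2}\lesssim e^{-Bk}.
\]
In each of the other two terms, move the argument of $D_0$ to real part $-\frac12$. This crosses no pole. Since $m\ge2$, the result is $\lesssim Y^{3m/4+1}e^{(v_1-y-R)/2}\le e^{-Bk}$.

\smallskip\noindent\emph{The poles at $-z_1$ and $-z_2$.} The residue at $w=-z_1$ is
\[
\kappa\,\Omega(-z_1)\frac{\psi(z_1)\psi(z_2)}{Z(z_1)}\phi(s)e^{sy}Z(z_2-z_1).
\]
The factor $1/Z(z_2)$ has cancelled, so we may move $z_2$ to real part $-\frac12$. The pole at $z_2=z_1$ contributes $\kappa^2J$, because $2y-R=2u+R$. The remaining integral is $\lesssim Y^{m/4+2}e^{-y/2}\le e^{-Bk}$. For the residue at $w=-z_2$, move $z_1$ instead. Since $\re z_1<\re z_2$, no pole is crossed, and the contribution is $\lesssim e^{-Bk}$.

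\smallskip\noindent\emph{The pole at $0$.} The residue is
\[
\kappa\,\psi(z_1)\psi(z_2)\phi(s)e^{sy}\Big(Z'(s)+Z(s)\Big(R+e_0+\frac{Z'}{Z}(z_1)+\frac{Z'}{Z}(z_2)\Big)\Big).
\]
By symmetry, we may replace the two logarithmic derivatives by $2(Z'/Z)(z_1)$. Take $z=z_1$ and $s$ as the variables, and move $s$ to real part $-\frac12$. The new integral is $\lesssim Ye^{-y/2}\le e^{-Bk}$. Since $\int\psi\psi'\,dz=0$, the pole at $s=0$ contributes
\[
\frac{\kappa^2}{2\pi i}\int_{(\eta)}\psi(z)^2\Big(e_0-u+2\frac{Z'}{Z}(z)\Big)dz=\kappa^2\int_\R(v-u+e_0)\theta(v)^2\,dv-\kappa^2,
\]
by \eqref{eq:moments}.

\smallskip\noindent\emph{The pole at $-s$.} The residue is $\kappa\,\Omega(-s)\phi(s)e^{sy}\Theta(z_1)\Theta(z_2)$. By Plancherel's theorem,
\[
\frac1{2\pi i}\int_{(\eta)}\Theta(z)\Theta(s-z)\,dz=\int_\R\theta(v)^2e^{-sv}\,dv.
\]
So this pole contributes
\[
\kappa\int_\R\frac{\theta(v)^2}{2\pi i}\int_{(-3\eta)}\phi(w)^2Z(w)e^{(v-u)w}\frac{dw}{w}\,dv=\kappa\int_\R\big(H(v-u)-\kappa(v-u+e_0)\big)\theta(v)^2\,dv.
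\]

Adding the contributions gives
\[
\kappa^{-2}I=\frac1\kappa\int_\R H(v-u)\theta(v)^2\,dv+J-1+O(\cE),
\]
and the proposition follows from \eqref{eq:I}.
\end{proof}

From now on, put
\[
U=u+2Bk,\qquad\tau=\tfrac m2\log Y+Bk,\qquad V=U+\tau=2m\log Y+11Bk.
\]
Note that $2u+R=y+u=2V+Bk$.

\begin{lemma}\label{lem:J}
We have $J\ge1-2e^{-2V\lambda_1}-O(\omega k/y)$.
\end{lemma}

\begin{proof}
Let $\delta_1=\delta_0$ if $\lambda_1\le\delta_0/2$, and $\delta_1=\delta_0/4$ otherwise. Deform the contour to the polygonal path through
\[
-i\infty,\quad-2i,\quad-\delta_1-2i,\quad-\delta_1+2i,\quad2i,\quad i\infty.
\]
We have
\[
-\frac{Z(-z)}{Z(z)}=\frac{\lambda_1-z}{\lambda_1+z}\cdot\frac{Z_1(-z)}{Z_1(z)},
\]
where the first factor is $1$ if $\lambda_1=\infty$. On the path, the first factor is $O(1)$. By Lemma \ref{lem:Z1}, the second factor has modulus $C^{O(|\re z|)}$ on the path and on $[-\delta_1,0]$.

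The residue at $0$ contributes $1$. If the pole at $-\lambda_1$ is crossed, then it contributes
\[
-2e^{-(2u+R+O(k))\lambda_1}\ge-2e^{-2V\lambda_1}.
\]
By \eqref{eq:phi}, the part of the path with $|\im z|\ge2$ contributes $O(8^{-k})$. The remaining segment contributes
\[
\ll e^{-\delta_1y}\int_{-2}^2\frac{dt}{k(\delta_1^2+t^2)}\ll e^{-\delta_0y/4}=\Big(\frac\omega e\Big)^{c_8y/(4\log C)}\ll\frac{\omega k}{y}.
\]
Now use \eqref{eq:small}.
\end{proof}

\subsection{Detecting the zeroes}

We need two preliminary estimates.

\begin{lemma}\label{lem:tail}
We have $\int_{-\infty}^{-Bk}e^v\theta(U+v)^2\,dv\lesssim e^{-Bk}$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, the range $U+v\le u-\log Y$ contributes $O(e^{-2Bk})$. Since $u-\log Y>v_1+1$ and $U\le y$, it suffices to show that $\int_{v_1+1}^y\theta^2\lesssim1$. Write $\theta=\theta_0+\theta_1$, where
\[
\theta_j(v)=\frac1{2\pi i}\int_{(\eta)}\psi(z)Z(-z)D_j(z)e^{vz}\,dz.
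\]
Plancherel's theorem, Lemma \ref{lem:basic}(2), and \eqref{eq:D} give $\int_\R\theta_1(v)^2e^{-2\eta v}\,dv\lesssim1$. For $\theta_0$, move the contour to $\re z=-\eta$ and expand $Z(-z)$. This gives
\[
\theta_0(v)=-\kappa D_0(0)+\iint_{|\ba|\le v_1}\mu(\ba)K(v-|\ba|+|\bb|)\,d\ba\,d\bb.
\]
For $v>v_1+1$ the double integral vanishes, so $\theta_0(v)\lesssim1$.
\end{proof}

Let $\mathcal S=\{z:-1<\re z<0\}$. The function $\zeta=\tan(\frac\pi2(z+\frac12))$ maps $\mathcal S$ conformally onto the unit disc. Given $z_1,\ldots,z_N\in\mathcal S$, not necessarily distinct, let $a_j$ be the image of $z_j$, and put
\[
b_j(z)=\frac{\zeta-a_j}{1-\overline{a_j}\zeta}.
\]

\begin{lemma}\label{lem:Schur}
Let $G$ be holomorphic on $\mathcal S$, with $|G|\le1$. Suppose that $G$ vanishes at $z_1,\ldots,z_N$, counted with multiplicity. Then for all $\alpha_1,\ldots,\alpha_N\in\mathbb C$,
\[
\frac1\pi\iint_{\mathcal S}\Big|G\sum_j\alpha_j\frac{b_j'}{b_j}\Big|^2\le\sum_j|\alpha_j|^2,
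\]
where the integral is with respect to area.
\end{lemma}

\begin{proof}
By Schwarz's lemma, $|G|\le|\prod_jb_j|$. The integral is conformally invariant, so we may work in the disc with $G=\prod_jb_j$. Then $Gb_j'/b_j=f_jg_j$, where
\[
f_j=\frac{\sqrt{1-|a_j|^2}}{1-\overline{a_j}\zeta}\prod_{i<j}b_i,\qquad g_j=\frac{\sqrt{1-|a_j|^2}}{1-\overline{a_j}\zeta}\prod_{i>j}b_i.
\]
These are Malmquist--Takenaka systems. Each is orthonormal in the Hardy space, since $|b_i|=1$ on the circle and $(1-\overline{a_j}\zeta)^{-1}$ is the reproducing kernel at $a_j$. Thus, if
\[
\sum_j\alpha_jf_j(\zeta)g_j(\zeta')=\sum_{p,p'\ge0}A_{p,p'}\,\zeta^p\zeta'^{\,p'},
\]
then $\sum|A_{p,p'}|^2=\sum|\alpha_j|^2$. Setting $\zeta'=\zeta$, we find that the expression to be bounded equals
\[
\sum_{l\ge0}\frac1{l+1}\Big|\sum_{p+p'=l}A_{p,p'}\Big|^2\le\sum_{p,p'}|A_{p,p'}|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:detect}
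We have
\[
\sum_{|\gamma|\le T}|\psi(\rho-1)|^4e^{2V(\beta-1)}+2e^{-2V\lambda_1}\le\frac1\kappa\int_\R H(v-u)\theta(v)^2\,dv+O(\cE).
\]
\end{proposition}

\begin{proof}
Let $G(z)=e^{\tau z}\psi(z)Z(z)/Z(-z)$. It is holomorphic on $\overline{\mathcal S}$, and by \eqref{eq:qual} it decays at least like $|z|^{-2}$ there. We have $|G|\le1$ on $\re z=0$, and also on $\re z=-1$ by Lemma \ref{lem:basic}. Hence $|G|\le1$ on $\mathcal S$.

We test $\theta$ against two multiples $\cG$ of $G$, each holomorphic on $\overline{\mathcal S}$ and decaying at least as fast. For such a function, $g(v)=\frac1{2\pi i}\int_{(-\sigma)}\cG(z)e^{-vz}\,dz$ is independent of $\sigma\in[0,1]$, and
\begin{align}
\int_\R|g(v)|^2e^{-2\sigma v}\,dv&=\frac1{2\pi}\int_\R|\cG(-\sigma+it)|^2\,dt,\label{eq:norm}\\
\int_\R\theta(U+v)g(v)\,dv&=\frac1{2\pi i}\int_{(0)}\psi(z)^2e^{Vz}\frac{\cG(z)}{G(z)}\,dz.\label{eq:pair}
\end{align}
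The second formula holds because $\Theta(z)G(z)=\psi(z)^2e^{\tau z}$.

First, let $z_1,\ldots,z_N$ be the points $\rho-1$ with $|\gamma|\le T$, so that $N\lesssim Y$. Take $\cG=G\sum_j\alpha_jb_j'/b_j$. Integrating \eqref{eq:norm} over $\sigma\in[0,1]$ and using Lemma \ref{lem:Schur} gives
\[
\int_\R|g(v)|^2\,\frac{1-e^{-2v}}{v}\,dv\le\sum_j|\alpha_j|^2.
\]
Shift the contour in \eqref{eq:pair} to $\re z=-1$. On this line, $|\psi|\le e$ and $\int|b_j'/b_j|\,|dz|\le2\pi$. So \eqref{eq:pair} equals $\sum_j\alpha_jp_j$, where $p_j=\psi(z_j)^2e^{Vz_j}+O(e^{-V})$ is independent of the $\alpha_i$. Choose $\alpha_j=\overline{p_j}$ and apply Cauchy--Schwarz. We obtain
\[
\sum_j|p_j|^2\le\int_\R\frac{v}{1-e^{-2v}}\,\theta(U+v)^2\,dv.
\]
The weight on the right is at most $\max\{v,0\}+\frac12$, and it is at most $e^v$ when $v<0$. Since $Ne^{-V}\le\cE$, Lemma \ref{lem:tail} yields
\begin{equation}\label{eq:first}
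\sum_{|\gamma|\le T}|\psi(\rho-1)|^4e^{2V(\beta-1)}\le\int_{-Bk}^\infty\big(\max\{v,0\}+\tfrac12\big)\theta(U+v)^2\,dv+O(\cE).
\end{equation}

Second, if $\beta_1$ exists, take $\cG(z)=G(z)/(z+\lambda_1)$. By \eqref{eq:norm}, we have $\int|g|^2\le1/(2\lambda_1)$ and $\int|g|^2e^{-2v}\le1$. Now \eqref{eq:pair} equals $\psi(\lambda_1)^2e^{-V\lambda_1}+O(Ye^{-V})$. By Lemma \ref{lem:tail} and Cauchy--Schwarz, the range $v\le-Bk$ contributes $\lesssim e^{-Bk/2}$ to its left side. Applying Cauchy--Schwarz to the remaining range gives
\begin{equation}\label{eq:second}
2e^{-2V\lambda_1}\le\frac1{\lambda_1}\int_{-Bk}^\infty\theta(U+v)^2\,dv+O(\cE).
\end{equation}
This is trivially true if $\beta_1$ does not exist.

Finally, Lemmas \ref{lem:Z1} and \ref{lem:basic} show that for $v\ge-Bk$,
\[
\frac{H(U+v-u)}{\kappa}\ge v+2Bk+\frac1{\lambda_1}-O(k)\ge\max\{v,0\}+\frac12+\frac1{\lambda_1}.
\]
Add \eqref{eq:first} and \eqref{eq:second}, and recall that $H\ge0$.
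\end{proof}

\subsection{Proof of Theorem \ref{thm:zeroes}}

Combine Proposition \ref{prop:identity}, Lemma \ref{lem:J}, and Proposition \ref{prop:detect}. The terms $2e^{-2V\lambda_1}$ cancel, and we are left with
\[
\sum_{|\gamma|\le T}|\psi(\rho-1)|^4e^{2V(\beta-1)}\le1+O(\omega k/y).
\]
The exceptional zero contributes at least $e^{-2V\lambda_1}$, and $1-e^{-2V\lambda_1}\gg\omega$. Put $\mathcal L=\log(CT^m)$. Both $k/y$ and $1/\log T$ are $O(k/\mathcal L)$, so \eqref{eq:psi} gives
\[
\sum_{|\gamma|\le T,\ \rho\ne\beta_1}e^{2V(\beta-1)}\le e^{O(k/\mathcal L)}(1-e^{-2V\lambda_1}).
\]
By \eqref{eq:ZFR}, each zero in this sum has $1-\beta\gg1/\mathcal L$. Replacing $2V$ by $2V+Bk$ on the left therefore removes the factor $e^{O(k/\mathcal L)}$. Thus, for $X\ge e^{2V+Bk}$,
\begin{equation}\label{eq:density}
\sum_{|\gamma|\le T,\ \rho\ne\beta_1}X^{\beta-1}\le1-e^{-2V\lambda_1}\le1-X^{-\lambda_1}.
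\end{equation}
Now fix $B$. We have $e^{2V+Bk}=Y^{4m}e^{23Bk}\le(C(m\log T)^m)^{c_5}T^{4m}$ for a suitable $c_5\ge1$. This proves the theorem.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first keep the height as a free parameter.

\begin{proposition}\label{prop:short}
Let $T\ge3$ and $X=(C(m\log T)^m)^{c_9}T^{4m}$. If $x\ge X$ and $x/T\le h\le x$, then
\[
\Big|\frac1{\cM}\sum_{x<\N\kn\le x+h}\Lambda_{\RS}(\kn)-1\Big|\le\Big(\frac xX\Big)^{-c_1/\log X}+O\Big(\frac x{hT}\Big).
\]
\end{proposition}

\begin{proof}
Put $\Delta=1/(10T)$ and $l=\lceil2(c_5+4)m\rceil$. For $j\ge0$, let
\[
T_j=e^jl/\Delta,\qquad X_j=(C(m\log T_j)^m)^{c_5}T_j^{4m}.
\]
Then $X_{j+1}\le e^{lj/2}X_1$. If $c_9$ is large enough, then $X\ge eX_1$ and $X\ge mT/\omega$. Note also that $\cM\asymp h(1-x^{-\lambda_1})\gg h\omega$.

Let $f^\pm$ be the convolution of the indicator function of $[\log x\mp\Delta,\log(x+h)\pm\Delta]$ with $l$ copies of the uniform density on $[-\Delta/l,\Delta/l]$. (Similar weights appear in \cite{TZ}.) The indicator function of $(\log x,\log(x+h)]$ lies between $f^-$ and $f^+$. Since $\Lambda_{\RS}\ge0$, it suffices to prove the estimate for the sum weighted by $f=f^\pm$.

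Let $\check f(s)=\int_\R f(v)e^{sv}\,dv$. The explicit formula \cite[Theorem 5.11]{IK} gives
\[
\sum_\kn\Lambda_{\RS}(\kn)f(\log\N\kn)=\int_\R f(v)e^v(1-e^{-\lambda_1v})\,dv-\sum_{\rho\ne\beta_1}\check f(\rho)+O\Big(\frac{mh}x\Big).
\]
The error term accounts for the trivial zeroes with nonpositive real part, and it is $O(\cM/T)$. Call the integral $\cM_f$. Then $\cM_f=\cM(1+O(x/(hT)))$.

On the support of $f$ we have $e^v\ge X_0x/X$. By \eqref{eq:ZFR} and \eqref{eq:density},
\[
\sum_{|\gamma|\le T_0,\ \rho\ne\beta_1}e^{v(\beta-1)}\le\Big(\frac xX\Big)^{-c_1/\log X}(1-e^{-\lambda_1v}).
\]
So these zeroes contribute at most $(x/X)^{-c_1/\log X}\cM_f$ in absolute value.

If $T_j<|\gamma|\le T_{j+1}$, then $\check f(\rho)\ll x^\beta e^{-lj}/T_j$. By \eqref{eq:density},
\[
\sum_{T_j<|\gamma|\le T_{j+1}}x^{\beta-1}\le e^{lj/2}(1-X_{j+1}^{-\lambda_1})\le e^{lj}(1-x^{-\lambda_1}),
\]
where we used $\log X_{j+1}\le e^{lj/2}\log x$. Summing over $j$, we find that the remaining zeroes contribute $\ll x(1-x^{-\lambda_1})/T\ll\cM x/(hT)$.
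\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $T$ by $x=T^{(A+4)m/2}$. The hypotheses give
\[
\log T\ge\frac{c_3}{\varepsilon^2}\Big(A+\frac{\log(m^mC)}m\Big),\qquad\frac x{hT}\le T^{-\frac{A-4}{2A}}\le T^{-\varepsilon/10}\le e^{-c_3A/(10\varepsilon)}.
\]
If $c_3$ is large enough, then the first inequality implies that $X\le T^{(4+\varepsilon/4)m}$ in Proposition \ref{prop:short}. Hence
\[
\frac{\log(x/X)}{\log X}\ge\frac{(A-4)/2-\varepsilon/4}{4+\varepsilon/4}\ge\frac{A-4}{17}.
\]
The relative error is therefore at most $e^{-c_1(A-4)/17}+O(e^{-c_3A/(10\varepsilon)})$. Since
\[
e^{-c_1(A-4)/20}-e^{-c_1(A-4)/17}\gg\varepsilon e^{-A},
\]
the theorem follows with $c_2=c_1/20$ once $c_3$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:primes}}

Jiang \cite[Theorem 1.2]{Jiang} proved that if $\epsilon_2>0$ and $\sigma\ge1-\frac1{n^2+1}+\epsilon_2$, then
\[
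\prod_\kp\Big(1+\sum_{j\ge2}\frac{\Lambda_{\RS}(\kp^j)}{\N\kp^{j\sigma}\log\N\kp}\Big)\ll_{n,[F:\Q],\epsilon_2}C(\pi)^{\epsilon_2}.
\]
Take $\epsilon_2=1/(16n^2)$ and $\sigma=1-7/(16n^2)$. All terms are nonnegative and $h\ge x^{1-1/(4n^2)}$, so
\[
\sum_{\N\kp^j\le2x,\ j\ge2}\Lambda_{\RS}(\kp^j)\ll_{n,[F:\Q]}C(\pi)x^\sigma\log x\ll_{n}C(\pi)hx^{-1/(8n^2)}.
\]
We have $\cM\gg h\omega\ge hC(\pi)^{-O(n)}$. If $c_4$ is large enough, then the higher prime powers contribute $O_{n,[F:\Q]}(x^{-1/(16n^2)}\cM)$. Every prime ideal of norm greater than $x\ge C(\pi)$ is unramified for $\pi$, so $\Lambda_{\RS}(\kp)=|\lambda_\pi(\kp)|^2\log\N\kp$ throughout the interval. The estimate now follows from Theorem \ref{thm:main}. The last assertion holds because $\cM\sim h$ when $\pi$ is fixed and $x\to\infty$.\qed

\begin{thebibliography}{99}

\bibitem{AT} A.~Akbary and T.~S. Trudgian, A log-free zero-density estimate and small gaps in coefficients of $L$-functions, \emph{Int. Math. Res. Not.} (2015); arXiv:1312.5820.

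\bibitem{Bombieri} E.~Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque 18, 2nd ed., 1987.

\bibitem{HR} J.~Hoffstein and D.~Ramakrishnan, Siegel zeros and cusp forms, \emph{Int. Math. Res. Not.} (1995), 279--308.

\bibitem{Hoheisel} G.~Hoheisel, Primzahlprobleme in der Analysis, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1930), 580--588.

\bibitem{HT} P.~Humphries and J.~Thorner, Towards a $\mathrm{GL}_n$ variant of the Hoheisel phenomenon, \emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:2004.09488.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Jiang} Y.~Jiang, On Hypothesis H of Rudnick and Sarnak, arXiv:2507.20653.

\bibitem{Jutila} M.~Jutila, On Linnik's constant, \emph{Math. Scand.} 41 (1977), 45--62.

\bibitem{LP} P.~D. Lax and R.~S. Phillips, \emph{Scattering Theory for Automorphic Functions}, Princeton Univ. Press, 1976.

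\bibitem{LOT} R.~J. Lemke Oliver and J.~Thorner, Effective log-free zero density estimates for automorphic $L$-functions and the Sato--Tate conjecture, \emph{Int. Math. Res. Not.} (2019); arXiv:1505.03122.

\bibitem{Moreno} C.~J. Moreno, The Hoheisel phenomenon for generalized Dirichlet series, \emph{Proc. Amer. Math. Soc.} 40 (1973), 47--51.

\bibitem{Motohashi} Y.~Motohashi, On sums of Hecke--Maass eigenvalues squared over primes in short intervals, \emph{J. Lond. Math. Soc.} 91 (2015), 367--382.

\bibitem{PT} A.~Pascadi and J.~Thorner, Large sieves for $\mathrm{GL}_n$ and applications, arXiv:2508.14888.

\bibitem{Peller} V.~V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{ST} K.~Soundararajan and J.~Thorner, Weak subconvexity without a Ramanujan hypothesis, \emph{Duke Math. J.} 168 (2019), 1231--1268.

\bibitem{TZ} J.~Thorner and A.~Zaman, A unified and improved Chebotarev density theorem, \emph{Algebra Number Theory} 13 (2019), 1039--1068.

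\end{thebibliography}

\end{document}
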